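\documentclass[twocolumn,nofootinbib,10pt,prl]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\mPl}{m_{\mathrm{Pl}}}

\begin{document}

\title{Dispersive bounds on reshuffled strongly interacting massive particle dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether ultraviolet physics can undo the reshuffling of a scalar $X$ and a fermion $N$ that freeze out as strongly interacting massive particles (SIMP). The two-loop conversion rate originally obtained for this scenario can be cancelled by one four-point coupling. We show that the helicity-flip part of the conversion amplitude instead obeys sum rules with a positive kernel. At leading order, its $J=2$ part is nonzero in every completion that satisfies a fixed-$t$ dispersion relation. Its $J=1$ part cannot be cancelled in a class of minimal completions, which includes the known renormalizable model with its quartic and dark gauge couplings. We then derive an analytic upper bound on the relic fraction of the heavier species from the coupled Boltzmann equations. In the renormalizable model with mediator mass $m_S\ge5m_X$, a ten percent share requires a relative mass splitting below $1.7\%\,(20\MeV/m)^{8/5}$, where $m$ is the lighter mass. The coefficient is $5.8\%$, for $m\ge20\MeV$, in any minimal completion in which the five-point operator holds up to twice the three-body threshold.
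\end{abstract}

\maketitle

\section{Introduction}

The particle nature of dark matter (DM) is unknown, and thermal production is one of the few ways to tie its abundance to its interactions. For strongly interacting massive particles (SIMP), the relevant interaction is a $3\to2$ reaction inside the dark sector~\cite{SIMP}. If that sector contains several stable species, one also needs to know how they share the total abundance. The sharing is controlled by $2\to2$ conversions, which drain the heavier species into the lighter one.

For dark mesons, conversions occur at tree level~\cite{Katz}. For unrelated species, they usually depend on separate couplings that can be chosen small~\cite{Choi}. Ho, Ko and Lu~\cite{HKL1} observed that the five-point vertex itself generates a conversion at two loops. They called the scenario reshuffled SIMP ($r$SIMP), and concluded from numerical solutions that both species survive only if their masses are nearly equal. They later evaluated the graph in a renormalizable model~\cite{HKL2}, and Ho added the tree-level and one-loop graphs in a study of asymmetric DM~\cite{Ho}.

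These works leave open whether the conclusion survives a tuning of couplings. The cross sections of Ref.~\cite{HKL1} depend on the cutoff and have the form generated by an operator $|X|^2\overline NN$, whose coefficient can cancel them. Reference~\cite{HKL2} suggests that a suitable quartic coupling could avoid the reshuffling altogether. The formula of Ref.~\cite{Ho} also allows a cancellation against dark photon exchange.

\begin{table}[b]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Wave & Dispersive input & Can be cancelled?\\\hline
$J=0$ & subtraction constant & yes\\\hline
$J=1$ & $XN$ minus $\bar XN$ & not in minimal models\\\hline
$J=2$ & $XN$ plus $\bar XN$ & no\\\hline
\end{tabular}
\caption{Partial waves of $X\bar X\leftrightarrow N\bar N$ and the absorptive parts that determine them.}
\label{tab:waves}
\end{table}

In this work, we identify the part of the conversion that no such tuning can remove, as summarized in Tab.~\ref{tab:waves}. We bound it from below, in Eq.~\eqref{kappa}, by integrals over the reaction $XN\to\bar X\bar X\bar N$, which is the inverse of one of the $3\to2$ processes. We then bound the relic fraction of the heavier species from above, in Eq.~\eqref{fbound}, for any splitting and either mass ordering. Together these replace the qualitative degeneracy requirement by the inequality \eqref{main}, which is immune to the cancellations just mentioned.

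A rough estimate anticipates the result. At fixed relic density, the $3\to2$ coefficient scales as $K\propto m^{-2}$. The loop amplitude is proportional to $K$, so for a relative splitting $\delta$ the $J=1$ conversion gives $\langle\sigma v\rangle\propto K^2m^8\delta^{3/2}$. The reverse reaction shuts off at $m/T\sim1/\delta$, where
\begin{equation}
\Gamma_{2\to2}/H\;\propto\;m^4\,\delta^{5/2}.
\end{equation}
The allowed splitting should therefore fall as $m^{-8/5}$.

Our tools come from pion--nucleon dispersion theory~\cite{CGLN,FF} and positivity bounds~\cite{Adams}. The closest bounds of this kind are those of Refs.~\cite{Luo,SYZ}, which hold inside the Mandelstam triangle; we need the physical region of the crossed channel. That the sign of a crossing-odd sum rule depends on the charges of the intermediate states is familiar from Ref.~\cite{LRV}. Dispersive limits on DM self-scattering were obtained in Ref.~\cite{CWZ}.

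\section{Effective operators}

We consider Model A of Ref.~\cite{HKL1}, with a complex scalar $X$, a Dirac fermion $N$, and
\begin{equation}\label{op}
\mathcal O=\frac{G}{3!\,2!}\,X^3\,\overline{N^c}N+\text{h.c.},\qquad G=\frac{c}{\Lambda^2}.
\end{equation}
We take $1/2<r\equiv m_N/m_X<3/2$ and assume parity invariance. The labels $h$ and $l$ denote the heavier and lighter species, and
\begin{equation}
\delta=\frac{m_h}{m_l}-1,\quad D=m_h^2-m_l^2,\quad W_0=2m_X+m_N .
\end{equation}
The numbers of spin states are $g_X=1$ and $g_N=2$.

The amplitude for $X(q)N(p)\to X(q')N(p')$ is
\begin{equation}
\mathcal M=\bar u(p')\Big[A+\tfrac12(\slashed q+\slashed q')\,B\Big]u(p).
\end{equation}
The same functions describe $X\bar X\leftrightarrow N\bar N$ at squared energy $t\ge4m_h^2$. If $p_X,p_N$ are the center-of-mass momenta and $\theta$ is the angle in that channel, then $s=s_0+\nu$ and $u=s_0-\nu$, with
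\begin{equation}
s_0=-(p_X^2+p_N^2),\qquad \nu=2p_Xp_N\cos\theta .
\end{equation}
Summing over spins gives
\begin{align}\label{M2}
\sum|\mathcal M|^2={}&8\,|p_NA\pm m_Np_X\cos\theta\,B|^2\nonumber\\
&+2t\,p_X^2\sin^2\!\theta\,|B|^2 ,
\end{align}
where the sign depends on the convention for $\theta$. The operator $|X|^2\overline NN$ shifts only $A$. The second line is the helicity-flip term, and it does not contain $A$.

Let $\Delta_{XN}$ and $\Delta_{\bar XN}$ be the absorptive parts of $B$ for $XN$ and $\bar XN$ scattering. We make two assumptions at the values of $t$ relevant to thermal conversion.

(a) At fixed $t$, $B$ has no bound-state pole and obeys a dispersion relation with at most one subtraction.

(b) The partial-wave series of $\Delta_{XN}$ and $\Delta_{\bar XN}$ converge.

Assumption (a) corresponds to the usual Froissart-type growth. Assumption (b) is a leading-order statement, because $t$ lies above the threshold $4m_l^2$. It holds for the two-loop graph, which has no light $t$-channel cut. Such cuts arise when the pair rescatters, at a higher order. We work at leading order in the couplings throughout.

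The key property is that, for $t\ge4m_N^2$,
\begin{equation}\label{pos}
\Delta(s,t)\;\ge\;\frac2\pi\,\frac{k\,\sigma(s)}{E+m_N}\;\ge\;0 .
\end{equation}
Here $k$ and $E$ are the center-of-mass momentum and energy of $N$ at squared energy $s$, and $\sigma$ is the spin-averaged cross section. The inequality holds separately for each intermediate state and is proved in the appendix. In the forward direction $\Delta$ has no definite sign, but the condition $t\ge4m_N^2$ is automatic for conversion.

Crossing reverses the sign of $B$. The parts of $B$ that are odd and even in $\nu$ are therefore
\begin{align}
B_{\rm odd}&=\frac\nu\pi\int\dd s'\,\frac{\Delta_{XN}+\Delta_{\bar XN}}{(s'-s_0)^2-\nu^2},\label{odd}\\
B_{\rm even}&=B_\infty+\frac1\pi\int\dd s'\,\frac{(s'-s_0)(\Delta_{XN}-\Delta_{\bar XN})}{(s'-s_0)^2-\nu^2}.\label{even}
\end{align}
A subtraction, if needed, affects only Eq.~\eqref{even}. The denominators are positive since $|\nu|\le-s_0$.

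Let $\Delta_3$ be the contribution of the state $\bar X\bar X\bar N$ to $\Delta_{XN}$, and define
\begin{equation}\label{Bn}
B_n=\frac1\pi\int\dd s'\,\frac{\Delta_3(s',t)}{(s'-s_0)^n},\qquad n=1,2 .
\end{equation}
By Eq.~\eqref{pos}, each $B_n$ is bounded below by a positive integral of $\sigma(XN\to\bar X\bar X\bar N)$ over any energy window. Unknown states can only add to Eq.~\eqref{odd}, so $|B_{\rm odd}|\ge|\nu|B_2$ in every completion obeying (a) and (b).

For the even part, we call a completion \emph{minimal} if it has two further properties.

(c) $\Delta_{XN}-\Delta_{\bar XN}\ge\Delta_3$. This holds if all absorption in $\bar XN$ is matched by equal absorption in $XN$, as happens for couplings to $|X|^2$.

(d) Equation~\eqref{even} converges, and $B_\infty$ comes only from tree-level exchange of vectors with $m_V^2>t$ under which $\mathcal O$ is neutral.

Such a vector, with coupling $g_V$ and charges $Q_{X,N}$, contributes
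\begin{equation}\label{vector}
B_\infty=-\frac{2g_V^2Q_XQ_N}{m_V^2-t}=\frac{3g_V^2Q_X^2}{m_V^2-t}\;\ge\;0 ,
\end{equation}
where we used $3Q_X+2Q_N=0$. The five-point operator thus forces the vector exchange to reinforce the loop, and $B_{\rm even}\ge B_1$ in every minimal completion.

We now keep only the second line of Eq.~\eqref{M2}. The even and odd parts do not interfere after angular integration. Using $\langle\sin^2\theta\rangle=2/3$ and $\langle\sin^2\theta\cos^2\theta\rangle=2/15$, we obtain for $h\bar h\to l\bar l$, averaged over initial spins and summed over final spins,
\begin{equation}\label{kappa}
\sigma v\;\ge\;\frac{p_l\,p_X^2}{3\pi g_h^2\sqrt t}\Big[B_1^2+\tfrac45\,p_X^2p_N^2B_2^2\Big].
\end{equation}
The $B_2$ term is always present, and the $B_1$ term is present in minimal completions. At leading nonrelativistic order we evaluate $B_1$ at $t=4m_h^2$. Since $p_l^2\ge D$ and $\langle p_h^2\rangle=3m_hT/2$, the thermal average $\kappa\equiv\langle\sigma v\rangle$ in a minimal completion satisfies
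\begin{equation}\label{kappaT}
\kappa\ge
\begin{cases}
D^{3/2}B_1^2/(24\pi m_h), & h=N,\\[2pt]
D^{1/2}\,T\,B_1^2/(4\pi), & h=X .
\end{cases}
\end{equation}

\section{Cosmological evolution}

We use the Boltzmann equations of Ref.~\cite{HKL1}, with no particle--antiparticle asymmetry, no annihilation into the plasma, and $x=m_l/T$. The $3\to2$ terms are
\begin{align}\label{BE}
\dd Y_X/\dd x&\supset-w\,(3R_1+R_2-R_3),\nonumber\\
\dd Y_N/\dd x&\supset 2w\,(R_1-R_3),
\end{align}
where $w=\mathsf s^2/(Hx)$, $\mathsf s$ is the entropy density, and
\begin{align}
R_1&=K_1\big[Y_X^3-Y_N^2(Y_X^\eq)^3/(Y_N^\eq)^2\big],\nonumber\\
R_2&=K_2\,Y_XY_N\,(Y_X-Y_X^\eq),\nonumber\\
R_3&=K_3\,Y_X\big[Y_N^2-Y_X(Y_N^\eq)^2/Y_X^\eq\big].
\end{align}
These describe $XXX\to\bar N\bar N$, $XXN\to\bar X\bar N$ and $XNN\to\bar X\bar X$. Conversion adds $-C(Y_h^2-\varepsilon^2Y_l^2)$ to $\dd Y_h/\dd x$ and the opposite to $\dd Y_l/\dd x$, with
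\begin{equation}
C=\frac{\mathsf s\,\kappa}{Hx},\qquad
\varepsilon=\frac{Y_h^\eq}{Y_l^\eq}=\frac{g_h}{g_l}(1+\delta)^{3/2}e^{-\delta x}.
\end{equation}
Both species start in equilibrium at some $x$ between 10 and 16. We write $Y=Y_X+Y_N$, and let $K$ be any constant with
\begin{equation}\label{K}
K\ge\max(K_1,\,K_2/3,\,K_3/3)\quad\text{for }x\ge16 .
\end{equation}

We take $11\MeV\le m_l\le150\MeV$, so that $T<10\MeV$ for $x\ge16$. In this range $g_{\star s}\le10.9$, $g_{\star s}^2/\sqrt{g_\star}\le36$ and $g_{\star s}/\sqrt{g_\star}\ge2.1$~\cite{SS}. With $\mPl=2.4\times10^{21}\MeV$, this gives
\begin{equation}\label{wC}
w\le\frac{21\,m_l^4\mPl}{x^5},\qquad C\ge\frac{2.78\,m_l\mPl\,\kappa}{x^2}.
\end{equation}
The condition $\Omega_{\rm DM}h^2\le0.12$~\cite{Planck} limits the relic yield to $m_lY_\infty\le2.19\times10^{-7}\MeV$.

First, neither yield can fall below its equilibrium value. If $Y_X=Y_X^\eq$ and $Y_N\ge Y_N^\eq$, then $R_1\le0$, $R_2=0$, $R_3\ge0$, and conversion feeds $X$. Hence $\dd Y_X/\dd x\ge0>\dd Y_X^\eq/\dd x$. If $Y_N=Y_N^\eq$ and $Y_X\ge Y_X^\eq$, then $R_1\ge0$, $R_3\le0$, and conversion feeds $N$. Thus $Y_i\ge Y_i^\eq$ at all times.

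Second, the relic density bounds $K$ from below. Conversion conserves $Y$, so dropping the inverse reactions gives $\dd Y/\dd x\ge-wKY^3$. Integrating from $x\ge16$ to infinity, we find
\begin{equation}\label{Ybound}
\frac{Y_\infty^2}{Y(x)^2}\ge1-\frac{x_*^4}{x^4},\qquad
x_*^4\equiv\frac{21}{2}Km_l^4\mPl Y_\infty^2 .
\end{equation}
At $x=16.5$ we have
\begin{equation}
Y\ge Y_l^\eq\ge\frac{0.1447}{10.9}\,x^{3/2}e^{-x}>6\times10^{-8}>3Y_\infty .
\end{equation}
Equation~\eqref{Ybound} then gives $x_*\ge16.5\,(8/9)^{1/4}>16$.

Third, we bound the heavier species. Choose any $x_a>x_*$ with $\varepsilon_a\equiv\varepsilon(x_a)\le1$, and set
\begin{equation}
f_a=\frac{\varepsilon_a}{1+\varepsilon_a},\qquad U=Y_h-f_aY .
\end{equation}
For $x\ge x_a$ and $U>0$, we have
\begin{equation}
Y_h^2-\varepsilon^2Y_l^2\ge(Y_h-\varepsilon_aY_l)(Y_h+\varepsilon_aY_l)\ge U^2 .
\end{equation}
The $3\to2$ reactions can replenish the heavier species. The appendix shows that they add at most $\tfrac52wKY^3$ to $\dd U/\dd x$. Therefore
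\begin{equation}
\tilde U(x)=U(x)-\tfrac52K\int_{x_a}^x wY^3\,\dd x'
\end{equation}
obeys $\dd\tilde U/\dd x\le-C\tilde U^2$ whenever it is positive. It cannot cross zero from below, and while it is positive, $1/\tilde U\ge\int_{x_a}^xC\,\dd x'$. Equations~\eqref{wC} and \eqref{Ybound} bound the remaining integral. For the relic fraction $f_h=Y_h(\infty)/Y_\infty$, we arrive at
\begin{equation}\label{fbound}
f_h\le f_a+\frac1{\mathcal T}+\frac52\Big[\big(1-x_*^4/x_a^4\big)^{-1/2}-1\Big],
\end{equation}
with $\mathcal T=Y_\infty\int_{x_a}^\infty C\,\dd x$. This follows from the Boltzmann equations without any freeze-out approximation.

To eliminate the couplings, we introduce the dimensionless ratio
\begin{equation}
b=\frac{B_1}{Km_l^3},
\end{equation}
in which the overall strength of the five-point interaction cancels. Equations~\eqref{kappaT} and \eqref{wC} give
\begin{equation}\label{Tbound}
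\mathcal T\ge\mathcal A\times
\begin{cases}
\dfrac{[\delta(2+\delta)]^{3/2}}{24\pi(1+\delta)\,x_a}, & h=N,\\[8pt]
\dfrac{[\delta(2+\delta)]^{1/2}}{8\pi x_a^2}, & h=X,
\end{cases}
\end{equation}
where $\mathcal A=2.78\,\mPl Y_\infty m_l^3B_1^2$. Expressing $K$ through $x_*$ and using the limit on $Y_\infty$, we get
\begin{equation}\label{Abound}
\mathcal A\ge6.8\times10^{11}\,b^2\Big(\frac{m_l}{20\MeV}\Big)^{4}\Big(\frac{x_*}{16}\Big)^{8}.
\end{equation}

Now let $\bar\delta=\min(\delta,1/16)$ and choose $x_a=x_*/(4\bar\delta)$. Since $x_a\ge4x_*$, the last term of Eq.~\eqref{fbound} is below $0.005$. Since $x_a\ge4/\bar\delta$, we have $f_a<0.039$ for $h=N$ and $f_a<0.010$ for $h=X$. The bound on $\mathcal T$ grows with $x_*$, so we may set $x_*=16$ in it. This gives $\mathcal A\bar\delta^{5/2}/109$ and $\mathcal A\bar\delta^{5/2}/285$ for the two orderings. Hence
\begin{equation}\label{fnum}
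f_h\le
\begin{cases}
0.044+0.17\,Z, & h=N,\\
0.015+0.42\,Z, & h=X,
\end{cases}
\end{equation}
\begin{equation}
Z=\Big(\frac{10^{-2}}{b}\Big)^{2}\Big(\frac{1\%}{\bar\delta}\Big)^{5/2}\Big(\frac{20\MeV}{m_l}\Big)^{4}.
\end{equation}
A share $f_h\ge0.1$ needs $Z>0.2$. In a minimal completion it therefore requires
\begin{equation}\label{main}
\delta<1.91\%\,\Big(\frac{10^{-2}}{b}\Big)^{4/5}\Big(\frac{20\MeV}{m_l}\Big)^{8/5},
\end{equation}
whenever the right-hand side is at most $1/16$.

Suppose that the operator \eqref{op} describes the five-point amplitudes up to a center-of-mass energy $\xi W_0$. The appendix shows that, for all $1/2<r<3/2$,
\begin{equation}\label{bEFT}
b\ge0.022\,L(\xi),\qquad L(\xi)=\xi-\xi^{-1}-2\ln\xi .
\end{equation}
For $\xi=2$ we have $b\ge2.5\times10^{-3}$, and Eq.~\eqref{main} gives $\delta<5.8\%\,(20\MeV/m_l)^{8/5}$ for $m_l\ge20\MeV$. Here $\xi$ is not a regulator: the omitted part of Eq.~\eqref{Bn} is positive, so a wider window only strengthens the bound. Our values of $b$ use threshold rates and carry the usual relative corrections of order $1/x$.

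\section{Kinetic equilibrium}

As in Ref.~\cite{HKL1}, we have given the DM the temperature of the plasma. That work finds that a marginal portal coupling decouples at $x\simeq75$, which can precede $x_a$.

For $h=N$ this does not affect the result, provided that the dark sector afterwards cools at least as fast as the plasma. The bound \eqref{kappaT} is independent of temperature, the equilibrium yields still decrease, and a lower temperature only reduces $\varepsilon$ and $K_3$.

For $h=X$ the conversion is $p$-wave, so kinetic equilibrium is a real assumption. If it ends at $x_b>x_a$, the bound \eqref{Tbound} should be multiplied by $1-x_a^2/x_b^2$. A larger dark gauge coupling delays the decoupling and, by Eq.~\eqref{vector}, cannot weaken our lower bound on the conversion.

\section{A toy model}

The renormalizable completion of Refs.~\cite{HKL1,HKL2} contains a scalar $S$ with
\begin{align}
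\mathcal L\supset{}&-\Big(\frac\lambda6X^3S^*+\frac y2\,\overline{N^c}NS+\text{h.c.}\Big)\nonumber\\
&-\lambda_{XS}|X|^2|S|^2 ,
\end{align}
together with further quartics, a dark Higgs boson and a dark photon $Z'$. We take $m_S>m_h$ and $m_{Z'}>2m_h$, and follow Ref.~\cite{HKL2} in neglecting the splitting between the real and imaginary parts of $S$. In this model we can bound $B$ directly, without assuming (a)--(d).

Graphs in which $X$ enters only through $|X|^2$ are symmetric under $X\leftrightarrow\bar X$ and do not contribute to $B_{\rm even}$. This covers $\lambda_{XS}$ and Higgs exchange. The $Z'$ gives Eq.~\eqref{vector}. At order $\lambda^2y^2$ there is one graph, a box with an $XX$ bubble as one rung.

We write the bubble as the exchange of a scalar of mass $\mu\ge2m_X$ with weight $\lambda^2v_\mu\,\dd\mu^2/(32\pi^2)$, where $v_\mu^2=1-4m_X^2/\mu^2$. Its subtraction constant renormalizes $\lambda_{XS}$ and affects only $A$. Assign the Feynman parameter $\alpha_1$ to the fermion, $\alpha_{2,3}$ to the $S$ lines and $\alpha_4$ to the bubble. The loop momentum is shifted by $\alpha_2p+\alpha_3p'+\alpha_4(p+q)$, so
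\begin{equation}\label{box}
B=\frac{\lambda^2y^2}{512\pi^4}\int\dd\mu^2\,v_\mu\int\dd^4\alpha\,\delta\Big(1-\sum\alpha_i\Big)\frac{\alpha_4}{\mathcal D^2},
\end{equation}
where, with $\alpha_S=\alpha_2+\alpha_3$,
\begin{align}
\mathcal D={}&\alpha_1(1-\alpha_S)m_N^2+\alpha_Sm_S^2+\alpha_4(\mu^2-\alpha_Sm_X^2)\nonumber\\
&-\alpha_1\alpha_4s-\alpha_2\alpha_3t .
\end{align}
For $s\le0$ and $t<4m_S^2$ we have $\mathcal D>0$. Thus Eq.~\eqref{box} is positive and convex in $s$, and its even part is at least its value $B_1$ at $s=s_0$.

At threshold, $s_0=-D$. Then $\mathcal D\le a+\alpha_4\mu^2$, with $a=\alpha_1(m_N^2+D)+\alpha_Sm_S^2$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align}
\int\frac{\dd\mu^2\,v_\mu\,\alpha_4}{(a+\alpha_4\mu^2)^2}
&=\int_0^1\frac{(1-v^2)\,\dd v}{a(1-v^2)+4m_X^2\alpha_4}\nonumber\\
&\ge\frac{5/6}{a+5m_X^2\alpha_4}.
\end{align}
The simplex has volume $1/6$, and each $\alpha_i$ has mean $1/4$. By Jensen's inequality,
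\begin{equation}\label{Btoy}
B_1\ge\frac{5\lambda^2y^2}{4608\pi^4\,(2m_S^2+5m_X^2+m_N^2+D)} .
\end{equation}
Together with Eq.~\eqref{kappa}, this shows that no choice of $\lambda_{XS}$ or of the gauge coupling removes the conversion at this order.

For large $m_S$, Eq.~\eqref{box} tends to $\lambda^2y^2/[4(4\pi)^4m_S^2]$. This agrees with the limit of the loop function $\mathcal J_1$ of Ref.~\cite{Ho}, where $\lambda=6\lambda_3$. However, Eq.~(12) of that paper, read with its charges $Q_XQ_N<0$, has the $Z'$ term opposing the loop. We find the other sign. Equations~\eqref{vector} and \eqref{box} contribute to the same function $B$, and both are attractive in $XN$ scattering. The first is a force between opposite charges, and the second is a virtual transition to states of higher energy.

For $\rho\equiv m_S^2/m_X^2>9$, each threshold coefficient $K_i$ is at most its contact value with $G=\lambda y/(m_S^2-9m_X^2)$. The appendix gives $Km_l^3\le3.94\times10^{-3}\,G^2m_X^2$, and $m_N^2+D\le3.5\,m_X^2$. Away from the resonance at $\rho=9$ we thus have
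\begin{equation}
b\ge2.8\times10^{-3}\,\frac{(\rho-9)^2}{2\rho+8.5}.
\end{equation}
For $m_S\ge5m_X$ this gives $b\ge0.012$. A ten percent share then requires
\begin{equation}\label{toymain}
\delta<1.7\%\,\Big(\frac{20\MeV}{m_l}\Big)^{8/5}
\end{equation}
throughout $11\MeV\le m_l\le150\MeV$. Larger splittings are constrained more strongly. For example, with $m_X=20\MeV$ and $m_N\ge1.25\,m_X$, the choice $x_a=10x_*$ in Eq.~\eqref{fbound} gives $f_N<5\times10^{-4}$.

Off resonance, the relic density itself demands large couplings. For instance, $x_*>16$ implies $\lambda y>160$ at $m_l=20\MeV$ and $m_S=5m_X$. Higher loops may then matter, here as in Ref.~\cite{HKL1}, and our argument does not control them. Near the resonance the couplings can be smaller. Equations~\eqref{fbound} and \eqref{Btoy} remain valid there, with $K$ bounding the resonant rate, but we claim no coupling-independent limit on $\delta$.

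\section{Conclusions}

We have shown that the irreducible part of $r$SIMP conversion lies in the helicity-flip amplitude. Under assumptions (a) and (b), any nonzero rate for $XXN\to\bar X\bar N$ implies a nonzero $J=2$ conversion. In minimal completions there is also a $J=1$ contribution, which scalar quartics do not affect and a heavy dark photon enhances. Combined with an analytic bound on the coupled Boltzmann equations, it limits the mass splitting of two-component SIMP DM to a few percent at $20\MeV$. The limit tightens as $m_l^{-8/5}$.

The derivation also shows what a model with a larger splitting must contain. At leading order it needs an enhanced $3\to2$ rate that makes $b$ small, a failure of (c) or (d), or a different cosmological history, such as the asymmetric one of Ref.~\cite{Ho}. A new fermion in the $\bar XN$ channel is one way to violate (c). We have not derived a limit on the splitting for such models.

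\section{Appendix}

\subsection{Positivity of the absorptive part}

Let $z=1+t/(2k^2)$, $C_n=P'_{n+1}(z)$, $C_{-1}=0$ and $\omega_0=(E+m_N)/(E-m_N)$. The standard partial-wave expansions~\cite{CGLN,SYZ} read
\begin{align}
\Delta=\frac{4\pi}{E+m_N}\sum_{n\ge0}\Big[&(C_n-\omega_0C_{n-1})\,\mathrm{Im}f_{n+}\nonumber\\
+{}&(\omega_0C_n-C_{n-1})\,\mathrm{Im}f_{(n+1)-}\Big],\label{PW}
\end{align}
\begin{equation}
k\sigma=4\pi\sum_{n\ge0}(n+1)\big[\mathrm{Im}f_{n+}+\mathrm{Im}f_{(n+1)-}\big].
\end{equation}
By unitarity, every intermediate state contributes non-negatively to each $\mathrm{Im}f$.

Write $z=(\omega+\omega^{-1})/2$ with $\omega\ge1$. Since
\begin{equation}
\tfrac12(\omega_0+\omega_0^{-1})=1+2m_N^2/k^2 ,
\end{equation}
the condition $t\ge4m_N^2$ is exactly $\omega\ge\omega_0$. As $C_n\ge0$ and $\omega_0\ge1$, both coefficients in Eq.~\eqref{PW} are then at least $C_n-\omega C_{n-1}$.

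The generating function of the $C_n$ is $[(1-\tau\omega)(1-\tau/\omega)]^{-3/2}$. Multiplying it by $1-\tau\omega$ and expanding in $\tau$ gives
\begin{equation}
C_n-\omega C_{n-1}=\sum_{j=0}^n(2j+1)\,\beta_j\beta_{n-j}\,\omega^{n-2j},
\end{equation}
where $\beta_j=4^{-j}\binom{2j}{j}$. Pair the terms $j$ and $n-j$ and use the inequality of arithmetic and geometric means. The sum is then at least
\begin{equation}
\sum_{j=0}^n\sqrt{(2j+1)\beta_j^2}\,\sqrt{(2n-2j+1)\beta_{n-j}^2}\;\ge\;\frac2\pi(n+1).
\end{equation}
The last step holds because $(2j+1)\beta_j^2$ decreases to $2/\pi$, by Wallis' product. This proves Eq.~\eqref{pos}.

\subsection{Rates for the contact operator}

At threshold, each $K_i$ is the two-body phase space times the spin-summed squared amplitude. This is divided by the product of the initial $2m_j$, the number of initial spin states, and a symmetry factor. For the three reactions, the squared amplitudes are $G^2$ times $2(9m_X^2-4m_N^2)$, $4m_N(E+m_N)$ and $8p_{NN}^2$. The symmetry factors are $12$, $2$ and $4$. Here $E$ is the energy of the outgoing $\bar N$, and the relative momentum of the $NN$ pair has $\langle p_{NN}^2\rangle=3m_NT/2$. We find
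\begin{align}
K_1&=\frac{G^2(9-4r^2)^{3/2}}{1152\pi m_X},\qquad
K_3\le\frac{3G^2T}{256\pi m_Xm_N},\nonumber\\
K_2&=\frac{\sqrt3\,G^2\,[(1+2r)(3+2r)]^{3/2}}{128\pi(2+r)^3\,m_X}.
\end{align}
At $r=1$, $K_1$ and $K_2$ reproduce the leading terms of Ref.~\cite{HKL1}, and $K_2=3K_1$. Now $K_1$ decreases with $r$, $K_2$ increases, and $K_3<K_2$ for $x\ge16$. We may therefore take $K=K_1$ for $r\le1$ and $K=K_2/3$ for $r\ge1$. In both cases $Km_l^3\le3.94\times10^{-3}\,G^2m_X^2$.

For the absorptive part, abbreviate $m=m_X$ and $M=m_N$, and set $W=\sqrt s=W_0+\eta$. The three-body cut gives
\begin{equation}
\mathrm{Im}\,\mathcal M=\frac{G^2}{4}\int\dd\Phi_3\,\bar u(p')(\slashed\ell+M)u(p),
\end{equation}
where $\ell$ is the intermediate fermion momentum. Only the component of $\ell$ along $p+q$ survives the integration. Hence $\Delta_3=(G^2/4W)\int\dd\Phi_3\,E_\ell$, with $E_\ell$ its center-of-mass energy.

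Let the invariant mass of the scalar pair be $2m+\zeta$, with $0\le\zeta\le\eta$. Then
\begin{align}
\dd\Phi_3&=\frac{\sqrt{\zeta(\eta-\zeta)}\,F}{64\pi^3W^2}\,\dd\zeta,\nonumber\\
F^2&=(4m+\zeta)(2M+\eta-\zeta)\nonumber\\
&\quad\times(W+W_0+\zeta)(4m+\eta+\zeta),\nonumber\\
E_\ell&=M+\frac{(\eta-\zeta)(4m+\eta+\zeta)}{2W}.
\end{align}
Because $M\le2m$, the first two factors of $F^2$ multiply to at least $2M(4m+\eta)$. For the same reason $4m+\eta\ge W$. Thus
\begin{equation}
F\ge2\sqrt{MW_0}\,(4m+\eta),\qquad E_\ell\ge M+\frac{\eta-\zeta}{2}.
\end{equation}
We integrate over $\zeta$ and use $(4m+\eta)(4M+\eta)\ge(4\sqrt{mM}+\eta)^2\ge W^2$. The result is
\begin{equation}
\Delta_3\ge\frac{G^2\sqrt{MW_0}\;\eta^2}{4096\pi^2W}.
\end{equation}
At the conversion threshold, $s-s_0=W^2+D\le1.12\,W^2$. Integrating Eq.~\eqref{Bn} up to $W=\xi W_0$ gives
\begin{equation}
B_1\ge\frac{G^2M^{1/2}W_0^{3/2}}{1.12\times2048\pi^3}\,L(\xi).
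\end{equation}

For $r\ge1$, the ratio $M^{1/2}W_0^{3/2}/K_2$ increases with $r$. Its value at $r=1$ gives $b\ge0.023\,L$. For $r\le1$,
\begin{equation}
b\ge\frac{9\,L}{1.12\times16\pi^2}\,\frac{(2+r)^{3/2}}{r\,[r(9-4r^2)]^{3/2}}\ge0.022\,L ,
\end{equation}
where we used $(2+r)^{3/2}/r\ge3\sqrt3$ and $r(9-4r^2)\le3\sqrt3$. This proves Eq.~\eqref{bEFT}.

\subsection{Replenishment by the $3\to2$ reactions}

For $x\ge x_a$ we have $f_a\le1/2$, $\varepsilon\le1$ and $Y_i^\eq\le Y_i$. In particular $R_2\ge0$. Let $w\Sigma$ be the contribution of Eq.~\eqref{BE} to $\dd U/\dd x$. For $h=N$,
\begin{align}
\Sigma&=(2+f_a)R_1+f_aR_2-(2-f_a)R_3\nonumber\\
&\le\tfrac52K_1Y_X^3+\tfrac12K_2Y_X^2Y_N+2K_3\,\varepsilon\,Y_X^2Y_N^\eq\nonumber\\
&\le\tfrac52K\big(Y_X^3+3Y_X^2Y_N\big).
\end{align}
For $h=X$,
\begin{align}
\Sigma&=-(3-f_a)R_1-(1-f_a)R_2+(1+f_a)R_3\nonumber\\
&\le3K_1\,\varepsilon^2\,Y_N^2Y_X^\eq+\tfrac32K_3Y_XY_N^2\nonumber\\
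&\le\tfrac{15}{2}K\,Y_XY_N^2 .
\end{align}
Both expressions are at most $\tfrac52KY^3$. Finally, Eqs.~\eqref{wC} and \eqref{Ybound}, with $\vartheta=x_*^4/x^4$, give
\begin{equation}
K\int_{x_a}^\infty wY^3\,\dd x\le\frac{Y_\infty}{2}\int_0^{x_*^4/x_a^4}\frac{\dd\vartheta}{(1-\vartheta)^{3/2}},
\end{equation}
which yields the last term of Eq.~\eqref{fbound}.

\end{document}
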